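\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\tip}{\operatorname{tip}}
\newcommand{\rad}{\operatorname{rad}}
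\newcommand{\dist}{\operatorname{dist}}
\newcommand{\trel}{T_{\rm rel}}
\newcommand{\tmix}{T_{\rm mix}}
\newcommand{\tunif}{T_{\rm unif}}

\title[Mixing time of the Kob--Andersen model]{Mixing time and logarithmic Sobolev constant of the Kob--Andersen model in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kob--Andersen model is the basic cooperative lattice gas with kinetic constraints: a particle may jump only if it has at least $k$ empty neighbours both before and after the jump, where $2\le k\le d$. In a box of side $L$ with reservoirs at the boundary its relaxation time is known to be of order $L^2$. In this paper we find the order of its uniform mixing time and of its inverse logarithmic Sobolev constant, for all $d$, all $k$ and every density. Both grow like $L^2\log L$ if $k=2$ and like $L^k$ if $k\ge3$. In particular, for $k=2$ the total variation mixing time is diffusive up to one logarithm.
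\end{abstract}
\maketitle

\section{Introduction}

Kinetically constrained lattice gases are exclusion processes in which a particle is allowed to jump to an empty neighbouring vertex only when enough other vacancies are present nearby. The constraint ignores the two vertices involved in the jump. Hence the product Bernoulli measures are reversible, and anything unusual about these systems has a purely dynamical origin. They were proposed as a caricature of the caging of molecules in a dense liquid, and at high density they show the slow and heterogeneous relaxation typical of glasses (see \cite{RS,HTbook} for reviews). Mathematically they are hard to handle, because they are not attractive and because they have large blocked configurations.

The oldest and best known example is the \emph{Kob--Andersen (KA) model} \cite{KA}. Here a jump on $\Z^d$ is legal if the particle has at least $k$ empty neighbours both before and after it. The interesting range is $2\le k\le d$, and the original choice was $k=d=3$. The model is \emph{cooperative}, in the sense that no finite group of vacancies can travel through a fully occupied region. Nevertheless it is ergodic at every density \cite{TBF}, and at equilibrium a tagged particle diffuses \cite{BlT}.

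A standard way to measure the approach to equilibrium is to place the system in a box of side $L$ with particle reservoirs at the boundary. One then asks how the relaxation time $\trel$, the logarithmic Sobolev constant $\alpha$ and the mixing times depend on $L$. For the \emph{non-cooperative} models of \cite{BT} both $\trel$ and $\alpha^{-1}$ are of order $L^2$, as for simple exclusion, and therefore mixing takes a time $O(L^2\log L)$. For the KA model the bound $\trel=O(L^2)$ was first obtained up to logarithmic factors in two dimensions \cite{CMRT}, and then without them for all $d$ and $k$ \cite{MST}. About $\alpha^{-1}$ and the mixing times we know of no estimate in the literature beyond those which follow from $\trel$, namely a lower bound of order $L^2$ and an upper bound of order $L^{d+2}$. The reason is that these quantities are sensitive to configurations of probability $e^{-cL^d}$, in which most of the box is blocked and the transport mechanism used in \cite{CMRT,MST} is not available.

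The same obstacle appears for non-conservative constrained models. For the East-like process it was overcome by Chleboun, Faggionato and Martinelli \cite{CFM}, who improved the bound $O(L^d)$ on the mixing time to the correct order $L$. Linear mixing has since been proved for general constraints at high vacancy density \cite{HT} and for oriented constraints throughout the open ergodic regime \cite{Ch}, and cutoff has been established for the North-East model \cite{LS}. These works rely either on orientation or on a small density of particles. The KA dynamics is not oriented, and it has a conservation law.

In this paper we solve the problem for the logarithmic Sobolev constant and for the uniform ($L^\infty$) mixing time $\tunif$. We prove (cf.\ Theorem \ref{th:mix}) that, at every density and for all $2\le k\le d$,
\[
\alpha^{-1}\asymp\tunif\asymp
\begin{cases}
L^2\log L&\text{if }k=2,\\
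L^k&\text{if }k\ge3.
\end{cases}
\]
Thus the diffusive logarithmic Sobolev inequality of the non-cooperative models fails for every KA model. Moreover $\alpha$, unlike $\trel$, detects the value of $k$. The same upper bounds hold for the total variation mixing time $\tmix$. For $k=2$ this determines $\tmix$ up to a factor $\log L$. For $k\ge3$ we do not determine the order of $\tmix$.

One step of the proof is loosely inspired by an idea of \cite{CFM}. There one follows a distinguished vacancy, a device going back to \cite{AD}, along a random oriented path. Since each step is decided by what lies further down, conditioning on the path leaves the spins on it in equilibrium. In Section \ref{sec:trail} we develop a static analogue of this local stationarity which survives the loss of orientation. We follow an oriented \emph{trail} of obstructions down to a distinguished block, its tip, which can exchange particles with the reservoirs. Conditioning on the rest of the trail leaves the tip in equilibrium, and this gives a Hardy inequality which resamples only \emph{boundedly many blocks on average}, however large the blocked region is (cf.\ Proposition \ref{prop:trail}). This bound on the total rate is what the conservation law requires. It distinguishes our inequality from the Poincar\'e inequality with long range oriented constraints of \cite{MT}, used in \cite{MST}, which resamples every unconstrained block. In Section \ref{sec:out} we deduce that atypical environments are left quickly and that typical ones relax diffusively (cf.\ Theorem \ref{th:two}). These two facts are combined in Section \ref{sec:mix}.

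\section{The Model}

\subsection{Notation}
We write $e_1,\dots,e_d$ for the canonical basis of $\Z^d$ and $|x|=\max_i|x_i|$; distances refer to this norm. Edges join nearest neighbours. A \emph{box} is a product of integer intervals, each with at least three points. The boundary $\partial Q$ of a box $Q$ consists of its vertices with a neighbour outside $Q$. A \emph{layer} of $Q$ is obtained by fixing one coordinate, and is regarded as a box of one dimension less.

In a configuration $\eta\in\{0,1\}^{\Z^d}$ the value $1$ is a particle and $0$ is a vacancy. We fix $q\in(0,1)$, put $p=1-q$ and denote by $\pi$ the product Bernoulli($p$) measure. The symbols $\pi_A$ and $\var_A$ denote mean and variance with respect to the spins in $A$ only, and $\pi(f;E)=\pi(f\1_E)$. We recall the Efron--Stein inequality $\var_{A\cup B}f\le\pi_{A\cup B}(\var_Af+\var_Bf)$. The configuration $\eta^{xy}$ is $\eta$ with the spins at $x$ and $y$ exchanged, and $\nabla_{xy}f(\eta)=f(\eta^{xy})-f(\eta)$.

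The integers $2\le k\le d$ are fixed. The positive constants $C,c$ depend only on $d,k,q$ and may change from line to line. For $r\ge2$ we set
\begin{equation}\label{eq:g}
g(r)=\begin{cases}\log r&\text{if }k=2,\\1&\text{if }k\ge3,\end{cases}
\qquad\qquad
H(r)=\begin{cases}r^2&\text{if }k=2,\\r^{5/2}&\text{if }k\ge3.\end{cases}
\end{equation}

\subsection{Finite volume process and reservoirs}
For an edge $xy$, the \emph{constraint} $c_{xy}(\eta)$ is the indicator of the event that each of $x,y$ has at least $k-1$ empty neighbours outside $\{x,y\}$. Let $\Lambda=[1,L]^d$, and let $c^\Lambda_{xy}$ be the constraint evaluated with all vertices outside $\Lambda$ empty. The KA model in $\Lambda$ is the Markov chain on $\{0,1\}^\Lambda$ with generator
\[
\cL_\Lambda f=\sum_{xy\subset\Lambda}c^\Lambda_{xy}\nabla_{xy}f+\sum_{x\in\partial\Lambda}(\pi_xf-f).
\]
It is reversible with respect to $\pi$, and its Dirichlet form is
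\[
\cD_\Lambda(f)=\frac12\sum_{xy\subset\Lambda}\pi\bigl(c^\Lambda_{xy}(\nabla_{xy}f)^2\bigr)+\sum_{x\in\partial\Lambda}\pi(\var_xf).
\]

\begin{remark}
If the exterior of $\Lambda$ is declared occupied, then $\cD_\Lambda$ changes by at most a constant factor and our results are unaffected. Indeed, an exchange inside $\partial\Lambda$ can be performed by the reservoirs. If $x\notin\partial\Lambda$ and $y\in\partial\Lambda$ are adjacent, then $y$ has $2d-2\ge k-1$ neighbours in $\partial\Lambda$, which the reservoirs can empty temporarily.
\end{remark}

\subsection{The infinite volume Dirichlet form}
For a function $f$ of finitely many spins let
\[
\cD(f)=\frac12\sum_{xy\subset\Z^d}\pi\bigl(c_{xy}(\nabla_{xy}f)^2\bigr).
\]
Suppose that $f$ depends only on the spins in $\Lambda$. Inside $\Lambda$ we have $c_{xy}\le c_{xy}^\Lambda$, and for an edge with $x\in\Lambda$, $y\notin\Lambda$ we have $\pi((\nabla_{xy}f)^2)=2\pi(\var_xf)$. Hence
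\begin{equation}\label{eq:compare}
\cD(f)\le C\,\cD_\Lambda(f).
\end{equation}

\subsection{Spectral gap, logarithmic Sobolev constant and mixing times}
The constants $\trel$ and $\alpha$ are the optimal ones in the inequalities
\[
\var(f)\le\trel\,\cD_\Lambda(f),\qquad \alpha\ent(f^2)\le\cD_\Lambda(f),
\]
where $\ent(f^2)=\pi\bigl(f^2\log (f^2/\pi(f^2))\bigr)$. Let $h^\eta_t$ be the density with respect to $\pi$ of the law at time $t$ of the chain started from $\eta$. We define
\[
\tmix=\inf\Bigl\{t:\max_\eta\tfrac12\pi(|h_t^\eta-1|)\le\tfrac14\Bigr\},\qquad
\tunif=\inf\Bigl\{t:\max_{\eta,\sigma}|h_t^\eta(\sigma)-1|\le e^{-2}\Bigr\}.
\]
By reversibility,
\begin{equation}\label{eq:L2}
\max_{\eta,\sigma}|h_{2t}^\eta(\sigma)-1|=\max_\eta\var(h_t^\eta).
\end{equation}
We will use the following general inequalities for finite reversible chains:
\begin{equation}\label{eq:general}
(\log2)\,\trel\le\tmix\le\tunif,\qquad\alpha^{-1}\le\tunif.
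\end{equation}
For the first see \cite[Chapter 20]{LP}. The last is \cite[Corollary 3.11]{DSC} combined with \eqref{eq:L2}.

\subsection{Frames}
We recall the mechanism, due to \cite{TBF}, by which particles move in a typical configuration, and we prove the version that we need. Let $Q\subset\Z^m$ be a box, $m\ge1$. An \emph{internal move} of $Q$ is an exchange along an edge $xy\subset Q$ such that each of $x,y$ has at least $m-1$ empty neighbours in $Q\setminus\{x,y\}$. A configuration in $Q$ is \emph{framed} if $\partial Q$ is empty, and \emph{frameable} if internal moves can make it framed. We call $Q$ \emph{balanced} if its longest side is at most twice its shortest side. Let $\beta_m(s)$ be the supremum of $\pi(Q\text{ is not frameable})$ over the balanced boxes $Q\subset\Z^m$ with all sides at least $s$.

\begin{lemma}\label{lem:frame}
For every $m\ge1$ the following hold.
\begin{enumerate}[(i)]
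\item Two frameable configurations in $Q$ with the same number of particles are connected by internal moves.
\item As $s\to\infty$, $\beta_m(s)$ decays faster than any power of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=1$ there is no constraint and every configuration with two vacancies is frameable, so both claims hold. Let $m\ge2$ and assume them in dimension $m-1$. We begin with two observations on adjacent layers $F,F'$, with $F$ empty.

(a) Every internal move of $F'$ is legal in dimension $m$, because each vertex of $F'$ has one more empty neighbour in $F$.

(b) If $F'$ is framed, the contents of $F$ and $F'$ can be exchanged by moves which use only these two layers. To see this, go through the vertices $z'\in F'\setminus\partial F'$ in increasing lexicographic order and exchange $z'$ with its neighbour $z\in F$. At that moment $z'-e_i$ and $z+e_i$ are empty for each of the $m-1$ directions $e_i$ parallel to the layers, so the move is legal.

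To prove (i) it is enough to exchange two adjacent vertices $x,y\notin\partial Q$ in a framed configuration. Choose a layer $F'$ which contains both. All the layers parallel to $F'$ are framed and the first one is empty. Using (b) repeatedly we bring the empty layer next to $F'$, without touching $F'$. By (a) and induction we exchange $x$ and $y$, and then we undo the first moves.

For (ii), suppose that a box $Q'$ is obtained from a frameable box by attaching a frameable layer $F'$ to its face $F$. Then $Q'$ is frameable: we frame the smaller box, then we frame $F'$ by (a), and finally we apply (b). Now let $Q$ be balanced, with sides $n_1,\dots,n_m$, and let $Q_0\subset Q$ be a cube of side $j_0\ge3$. We enlarge $Q_0$ to $Q$ in stages $j=j_0,j_0+1,\dots$. In stage $j$ the sides pass from $j\wedge n_i$ to $(j+1)\wedge n_i$, by adding at most $m$ layers. These layers are balanced and their sides are at least $j/2$. The probability that one of the added layers is not frameable is therefore at most
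\[
\sigma(j_0)=m\sum_{j\ge j_0}\beta_{m-1}(j/2),
\]
which decays faster than any power of $j_0$. Fix $j_0$ with $\sigma(j_0)\le1/2$ and require $Q_0$ to be empty. We see that every balanced box with sides at least $j_0$ is frameable with probability at least $c=q^{j_0^m}/2$. Finally, a box with sides at least $s$ contains $j=\lfloor\sqrt s\rfloor$ disjoint cubes of side $j$. It is frameable if one of them is frameable and the enlargement succeeds from each of them. Thus $\beta_m(s)\le(1-c)^j+j\sigma(j)$ for large $s$.
\end{proof}

\section{Local stationarity at the tip of a trail}\label{sec:trail}

In this section and in the next one we assume that $d=k$. We first compare the KA dynamics with an electrical network of good blocks. Then we show how to reach that network from an arbitrary configuration.

\subsection{Good blocks}
Let $\ell\ge3$ be an odd integer, to be fixed in \eqref{eq:ell}. For $y\in\Z^k$ let $B_y$ be the cube of side $\ell$ with \emph{centre} $\ell y$. We refer to the indices $y$ as \emph{sites}. The site $y$ is \emph{good} if the configuration in $B_y$ is frameable for both values of the spin at the centre, and \emph{bad} otherwise. Let $\omega\subset\Z^k$ be the set of bad sites. Under $\pi$ the sites are bad independently, with probability
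\[
\epsilon\le\beta_k(\ell)/(p\wedge q).
\]
Note that $\omega$ does not depend on the spins at the centres.

An edge between two sites is \emph{open} if both are good, and \emph{closed} otherwise. For $b:\Z^k\to\mathbb R$ we put
\[
\cE_\omega(b)=\sum_{yz\text{ open}}\bigl(b(y)-b(z)\bigr)^2.
\]
Given a function $f$ of finitely many spins, let $\Delta_yf$ be the difference between the values of $f$ with the spin at $\ell y$ set to $1$ and to $0$. Thus $\var_{\ell y}f=pq(\Delta_yf)^2$. We define
\[
a(y)=\pi\bigl((\Delta_yf)^2\,\big|\,\omega\bigr)^{1/2}.
\]
Transport through a percolating set of good blocks was used in \cite{BlT,MST}. The function $a$ will allow us to bound its cost by effective resistances, in the spirit of the moving particle lemma of \cite{Chen}.

\begin{lemma}\label{lem:moves}
\begin{enumerate}[(i)]
\item We have $\pi(\cE_\omega(a))\le C\cD(f)$.
\item For each site $y$ let $\rho_y$ be a function of $\omega$ with values in $[0,M]$. Suppose that $\rho_y$ does not depend on the state of $y$, and that it vanishes unless $y-e_1,\dots,y-e_k$ are all good. Then
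\[
\sum_y\pi(\rho_y\var_{B_y}f)\le CM\cD(f)+C\,\pi\Bigl(\sum_y\sum_{i=1}^k\rho_y\,a(y-e_i)^2\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use twice the usual comparison along paths. If a configuration is transformed by a self-avoiding sequence of moves inside a bounded region, then the square of the total increment of $f$ is at most $C$ times the sum of the squared increments. Each intermediate configuration has a probability comparable to that of the initial one, and arises from a bounded number of initial configurations.

(i) Let $y,z$ be adjacent sites and let $\tau$ exchange the spins at their centres. The map $\tau$ preserves $\pi(\cdot\,|\,\omega)$, and $\Delta_y(f\circ\tau)=(\Delta_zf)\circ\tau$. The triangle inequality in $L^2(\pi(\cdot\,|\,\omega))$ gives
\[
|a(y)-a(z)|^2\le\pi\bigl((\Delta_y(f-f\circ\tau))^2\,\big|\,\omega\bigr)\le(pq)^{-1}\pi\bigl((f-f\circ\tau)^2\,\big|\,\omega\bigr).
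\]
If $yz$ is open, then both $\eta$ and $\tau\eta$ are frameable in the box $B_y\cup B_z$, because the two blocks can be framed separately. By Lemma \ref{lem:frame}(i) they are connected by internal moves of that box. The claim follows by comparison along these paths and summation over $yz$.

(ii) Let $\hat B_y$ be the union of $B_y$ and of the blocks $B_{y-e_i}$, and suppose that the latter are good. We claim that $\hat B_y$ can be emptied by legal exchanges, whose constraints are satisfied within $\hat B_y$, together with flips of the spins at the centres $\ell(y-e_i)$. Moreover the flips are made only when all the sites $y-e_i$ are good.

First we treat the blocks $B_{y-e_i}$ one after the other. We frame the block, and then we bring its particles one at a time to the centre, by Lemma \ref{lem:frame}(i), and remove them. A framed block is good, so these flips are allowed. Next we take the lexicographically smallest particle of $B_y$ and move it in the direction $-e_1$ until it enters $B_{y-e_1}$. Each vertex $u\in B_y$ on its way has the empty neighbours $u-e_2,\dots,u-e_k$. Each vertex of the empty block $B_{y-e_1}$ has a neighbour in that block in every coordinate direction. Therefore all these jumps are legal, and the particle can go on to the centre of $B_{y-e_1}$, where it is removed. Repeating this proves the claim.

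Let $\eta^0$ be $\eta$ with $\hat B_y$ emptied. Then $\var_{B_y}f\le\pi_{B_y}((f(\eta)-f(\eta^0))^2)$. Also $\rho_y=\tilde\rho_y\1(y-e_i\text{ is good for all }i)$, where $\tilde\rho_y\le M$ does not depend on the spins in $\hat B_y$. Comparison along the above paths gives
\[
\pi(\rho_y\var_{B_y}f)\le CM\sum_{uv\subset\hat B_y}\pi\bigl(c_{uv}(\nabla_{uv}f)^2\bigr)+C\sum_i\pi\bigl(\rho_y(\Delta_{y-e_i}f)^2\bigr).
\]
It remains to condition on $\omega$ in the last term and to sum over $y$.
\end{proof}

\subsection{Conducting sites}
Let $O$ be either $\Z^k$ or one of the orthants $O_z=\{y:y_i\le z_i\text{ for all }i\}$. For a finite $S\subset O$ let $\partial_OS$ be the set of edges between $S$ and $O\setminus S$. Every half-line in the direction $-e_i$ starting from $S$ contains such an edge. Hence $|\partial_OS|$ is at least the cardinality of each projection of $S$ on a coordinate hyperplane, and by the Loomis--Whitney inequality
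\begin{equation}\label{eq:iso}
|\partial_OS|\ge|S|^{1-1/k}.
\end{equation}
If $S$ and $O\setminus S$ are both connected, we call $\partial_OS$ a \emph{cut} of $O$ \emph{around} any site of $S$. For a finite connected $S$, let $\bar S$ be the union of $S$ and of the finite components of $O\setminus S$. Since $k\ge2$, the set $\partial_O\bar S\subset\partial_OS$ is a cut, and $\bar S$ lies in every cube which contains $S$.

Consider a cut around $z$ with $m$ edges. By the bound on the projections, all its endpoints are within distance $m$ of $z$. Moreover the cut is connected, if two edges are declared adjacent when they belong to a common unit square \cite{Ti}. Indeed, otherwise it splits into two nonempty parts such that no unit square meets both. Every unit square then contains an even number of edges of the first part, and hence so does every cycle of $O$. But there is a cycle which contains exactly one edge of each part. The standard bound on the number of connected sets in a graph of bounded degree now shows that there are at most $e^{\kappa m}$ such cuts, with $\kappa=\kappa(k)$.

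A cut is \emph{weak} if at least half of its edges are closed. An \emph{obstacle} for a cut with $m$ edges is any set of at least $m/4k$ of its endpoints. There are at most $4^m$ of them, and a weak cut has an obstacle contained in $\omega$. We fix $\delta=\delta(k)\in(0,1)$, and then $\ell$ by Lemma \ref{lem:frame}(ii), so that
\begin{equation}\label{eq:ell}
\sum_{m\ge1}e^{\kappa m}4^m\delta^{m/4k}e^{m+1}\le\frac1{2k},\qquad\epsilon\le\frac{\delta}{1728}.
\end{equation}

\begin{definition}
A site $z$ is \emph{conducting} if no cut of $O_z$ around $z$ is weak. A site $y$ is \emph{free} if $y-e_1,\dots,y-e_k$ are all conducting.
\end{definition}

A conducting site $z$ is good and belongs to an infinite open cluster. Otherwise its open cluster $S$ in $O_z$ would be finite, and all the edges of $\partial_{O_z}\bar S$ would be closed. Note also that whether $y$ is free does not depend on the state of $y$.

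Let $\cW_z$ be the family of the obstacles of the cuts of $O_z$ around $z$, and let $\cW^+_y=\bigcup_i\cW_{y-e_i}$. If $z$ is not conducting then $\omega$ contains a member of $\cW_z$. If $y$ is not free then $\omega$ contains a member of $\cW_y^+$. All the members of $\cW_y^+$ consist of sites which strictly precede $y$ in the lexicographic order. Writing $\rad_yW=\max_{w\in W}|w-y|$, we get from \eqref{eq:ell} that
\begin{equation}\label{eq:kraft}
\sum_{W\in\cW_y}\delta^{|W|}e^{\rad_yW}\le\frac12,\qquad\sum_{W\in\cW^+_y}\delta^{|W|}e^{\rad_yW}\le\frac12.
\end{equation}

The next lemma is a case of the classical passage from isoperimetry to resistance \cite{Th,BK}.

\begin{lemma}\label{lem:res}
If $z$ is conducting and $b$ vanishes at distance larger than $r\ge2$ from $z$, then
\[
b(z)^2\le Cg(r)\,\cE_\omega(b).
\]
\end{lemma}

\begin{proof}
We may assume $b\ge0$. For $0\le t<b(z)$ let $S$ be the component of $z$ in $\{b>t\}\cap O_z$, using all edges, and put $S_t=\bar S$. The sets $S_t$ decrease with $t$ and have at most $(r+1)^k$ sites. Each edge of $\partial_{O_z}S_t$ joins $\{b>t\}$ to $\{b\le t\}$. By \eqref{eq:iso} at least $\frac12|S_t|^{1-1/k}$ of these edges are open.

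Let $I_j=\{t:2^j\le|S_t|<2^{j+1}\}$, and let $t_{e,j}$ be the Lebesgue measure of $\{t\in I_j:e\in\partial_{O_z}S_t\}$. For a given $j$ at most $k2^{j+2}$ edges have $t_{e,j}>0$, because the sets $S_t$ are nested. Therefore
\[
\tfrac12\,2^{j(1-1/k)}|I_j|\le\sum_{e\text{ open}}t_{e,j}\le\Bigl(k2^{j+2}\sum_{e\text{ open}}t_{e,j}^2\Bigr)^{1/2}.
\]
For $e=uv$ we have $\sum_jt_{e,j}\le|b(u)-b(v)|$. Since $b(z)=\sum_j|I_j|$, the Cauchy--Schwarz inequality gives
\[
b(z)^2\le C\,\cE_\omega(b)\sum_{0\le j\le k\log_2(r+1)}2^{-j(1-2/k)}\le Cg(r)\,\cE_\omega(b).\qedhere
\]
\end{proof}

\subsection{Trails}
To get rid of an obstacle we would like to resample its lowest site. That site may not be free, in which case we must first deal with a further obstacle below it, and so on. A trail is the list of the sites which are waiting to be treated in this process.

Fix $\gamma\in[\delta/12,\delta]$ and put $\lambda=3/\gamma$, so that $\epsilon\lambda\le1/48$ by \eqref{eq:ell}. Let $(S_i,v_i)_{i\in I}$ be a countable family of finite, possibly empty, sets of sites with weights $v_i\ge0$. We set
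\begin{equation}\label{eq:V}
V(\omega)=\sum_iv_i\1(S_i\subset\omega),\qquad\zeta=\sum_iv_i\gamma^{|S_i|},
\end{equation}
and we assume that $\zeta\le1/2$.

\begin{definition}
A \emph{trail} is a sequence $K=(i;W_1,j_1;\dots;W_m,j_m)$, $m\ge1$, with the following properties. We have $W_1=S_i$ and $1\le j_h\le|W_h|$ for all $h$. If $y_h$ denotes the $j_h$-th largest site of $W_h$ in the lexicographic order, then $W_{h+1}\in\cW^+_{y_h}$ for $h<m$.

The \emph{sites} of $K$ are the $j_h$ largest sites of $W_h$, for $h=1,\dots,m$. They form a strictly decreasing sequence of length $|K|=\sum_hj_h$, which ends at $\tip K=y_m$. We write $K\subset\omega$ if they are all bad, and $K^-$ for the set of sites of $K$ other than the tip. The \emph{weight} of $K$ is
\[
w(K)=v_i\,\lambda^{|K|}\prod_{h=1}^m\gamma^{|W_h|}.
\]
\end{definition}

The trails form a forest. If $|K|\ge2$, the \emph{parent} of $K$ is obtained by decreasing $j_m$ by one, or by deleting the last pair if $j_m=1$. Its set of sites is $K^-$. The trails of length one have total weight at most $\lambda\zeta$. By \eqref{eq:kraft} the children of $K$ have total weight at most $2\lambda w(K)$. Hence the function
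\[
Z(\omega)=\sum_Kw(K)\1(K\subset\omega)
\]
has mean at most $\sum_{j\ge1}(2\lambda\epsilon)^j<\infty$, and
\begin{equation}\label{eq:parents}
\sum_Kw(K)\1(K^-\subset\omega)\le\lambda\zeta+2\lambda Z(\omega).
\end{equation}
Let $\cT$ be a decreasing event for $\omega$. We introduce the decreasing function $\psi=\1_\cT/(1+Z)$ and the rates
\begin{equation}\label{eq:rates}
r_y(\omega)=\1(y\text{ is free})\,\psi(\omega\cup\{y\})\sum_{K:\,\tip K=y}w(K)\1(K^-\subset\omega).
\end{equation}

\begin{proposition}\label{prop:trail}
The rate $r_y$ does not depend on the state of $y$, and it vanishes unless $y$ is free and $\cT$ occurs. We have $\sum_yr_y\le2\lambda$. For every bounded function $u$ of the spins,
\begin{equation}\label{eq:hardy}
\pi\bigl(u^2;\,\cT\cap\{V\ge1\}\bigr)\le8\sum_y\pi(r_y\var_{B_y}u)+\zeta\,\pi(u^2;\cT).
\end{equation}
\end{proposition}

\begin{proof}
The properties of the rates follow from $\psi(\omega\cup\{y\})\le\psi(\omega)$ and from \eqref{eq:parents}.

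We first show that most of $Z$ comes from trails with a free tip. Suppose that $K\subset\omega$ and that $y=\tip K$ is not free. Choose $W\in\cW_y^+$ with $W\subset\omega$, and let $K'$ be $K$ followed by the pair $(W,|W|)$. Then $K'\subset\omega$ and $w(K')=3^{|W|}w(K)\ge3w(K)$. The map $K\mapsto K'$ is injective, so these trails contribute at most $Z/3$ to $Z$. Therefore $J=\pi(u^2\psi Z)$, which is finite, satisfies
\begin{equation}\label{eq:J}
J\le\frac32\sum_Kw(K)\,\pi\bigl(u^2\psi;\ K\subset\omega,\ \tip K\text{ is free}\bigr).
\end{equation}

Now fix $K$, put $y=\tip K$ and condition on all the spins outside $B_y$. This determines $\psi(\omega\cup\{y\})$, the event $\{K^-\subset\omega\}$ and the event that $y$ is free, while $B_y$ is still in equilibrium. Writing $u=(u-\pi_{B_y}u)+\pi_{B_y}u$ we get
\[
\pi_{B_y}(u^2;\,y\text{ is bad})\le2\var_{B_y}u+2\epsilon\,\pi_{B_y}(u^2).
\]
Moreover $\psi(\omega\cup\{y\})\,\pi_{B_y}(u^2)\le\pi_{B_y}(\psi u^2)$. We insert these bounds in \eqref{eq:J} and use \eqref{eq:parents}:
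\begin{align*}
J&\le3\sum_y\pi(r_y\var_{B_y}u)+3\epsilon\sum_Kw(K)\,\pi(u^2\psi;\,K^-\subset\omega)\\
&\le3\sum_y\pi(r_y\var_{B_y}u)+3\epsilon\lambda\zeta\,\pi(u^2;\cT)+6\epsilon\lambda J.
\end{align*}
Since $\epsilon\lambda\le1/48$, it follows that $J\le4\sum_y\pi(r_y\var_{B_y}u)+\frac12\zeta\,\pi(u^2;\cT)$.

Finally, the empty sets $S_i$ contribute at most $\zeta\le1/2$ to $V$, and the trail $(i;S_i,|S_i|)$ has weight $3^{|S_i|}v_i$. Thus $V\ge1$ implies $Z\ge1$, and the left hand side of \eqref{eq:hardy} is at most $2J$.
\end{proof}

\section{Out-of-equilibrium estimates}\label{sec:out}

We still assume $d=k$. In this section we split the environments $\omega$ into typical and atypical ones. The first inequality below says that in a typical environment the KA dynamics is at most $CH(n)$ times slower than independent spin flips. The second one is the variational form of the statement that atypical environments are left at rate $c/g(n)$, whatever the amount of blocked material.

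\begin{theorem}\label{th:two}
For every large $n$ there is an event $\cT$, depending only on $\omega$, with the following property. If $f$ depends only on the spins in the blocks $B_x$, $x\in[1,n]^k$, then
\begin{align}
\sum_{x}\pi(\var_{\ell x}f;\,\cT)&\le CH(n)\,\cD(f),\label{eq:typ}\\
\pi(f^2;\,\cT^c)&\le Cg(n)\,\cD(f)+e^{-n^{1/3k}}\pi(f^2).\label{eq:atyp}
\end{align}
\end{theorem}

\subsection{The typical event}
Put $R=n^{1/2k}$. For $x\in[1,n]^k$ let $\cK_x$ be the set of trails associated with $\gamma=\delta$ and with the family $\{(W,1):W\in\cW_x\}$. This family has $\zeta\le1/2$ by \eqref{eq:kraft}. Let $\cW^*$ be the set of the obstacles of those cuts $\partial_{\Z^k}S$ which have $S\subset[1,n]^k$ and at least $\sqrt n$ edges. We define
\[
V^*(\omega)=\sum_{W\in\cW^*}\1(W\subset\omega)+\sum_{x\in[1,n]^k}\ \sum_{\substack{K\in\cK_x\\|\tip K-x|>R}}w(K)\1(K^-\subset\omega),
\]
and we let $\cT=\{V^*<1\}$. This is a decreasing event. On $\cT$ no large cut is weak and long trails are negligible.

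\begin{lemma}\label{lem:poinc}
Let $\omega\in\cT$. Let $m_z\ge0$ be weights, supported on conducting sites, such that $\sum_{z\in Q}m_z\le M|Q|$ for every cube $Q$ of side at least $R$. Then every function $b$ which vanishes outside $[1,n]^k$ satisfies
\[
\sum_zm_z\,b(z)^2\le CMH(n)\,\cE_\omega(b).
\]
\end{lemma}

We postpone the proof of the lemma and first prove the theorem.

\subsection{Proof of Theorem \ref{th:two}}
We begin with \eqref{eq:atyp}. The function $V^*$ has the form \eqref{eq:V}, and we estimate the corresponding $\zeta$ for $\gamma=\delta/12$. By \eqref{eq:ell} the first sum in $V^*$ contributes at most $n^ke^{-\sqrt n}$. For the second one, let $K\in\cK_x$ and put $y_0=x$. Then $|\tip K-x|\le\sum_h\rad_{y_{h-1}}W_h$. If we multiply $w(K)$ by the exponential of the latter sum, then by \eqref{eq:kraft} the total weight still grows by a factor at most $6/\delta$ in each generation of the forest. Thus
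\[
\sum_{K\in\cK_x:\,|K|=j}w(K)\,e^{|\tip K-x|}\le(6/\delta)^j.
\]
Since $|K^-|=|K|-1$, we obtain for large $n$
\[
\zeta\le n^ke^{-\sqrt n}+n^ke^{-R}\sum_{j\ge1}(6/\delta)^j(\delta/12)^{j-1}\le e^{-n^{1/3k}}.
\]
We apply Proposition \ref{prop:trail} to $V^*$, with $u=f$ and with the sure event as the decreasing event. The resulting rates satisfy $\sum_yr_y\le C$. Using Lemma \ref{lem:moves}(ii) we get
\[
\pi(f^2;\cT^c)\le C\cD(f)+C\,\pi\Bigl(\sum_{y,i}r_y\,a(y-e_i)^2\Bigr)+\zeta\,\pi(f^2).
\]
The function $a$ vanishes outside $[1,n]^k$, and $y-e_i$ is conducting whenever $r_y>0$. By Lemma \ref{lem:res} the sum inside the expectation is at most $Cg(n)\cE_\omega(a)$. Now \eqref{eq:atyp} follows from Lemma \ref{lem:moves}(i).

We turn to \eqref{eq:typ}. Fix $x\in[1,n]^k$, and let $r^x_y$ be the rates \eqref{eq:rates} associated with $\cK_x$ and with $\cT=\{V^*<1\}$. If $x$ is not conducting, then the function $V$ of the family $\cW_x$ is at least $1$. Proposition \ref{prop:trail} with $u=\Delta_xf$ gives
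\[
\pi(u^2;\cT)\le\pi(u^2;\,\cT,\ x\text{ is conducting})+8\sum_y\pi(r_y^x\var_{B_y}u)+\tfrac12\pi(u^2;\cT).
\]
Put $f_y=f-\pi_{B_y}f$. Then $\var_{B_y}u\le\pi_{B_y}((\Delta_xf_y)^2)$, with equality if $y\ne x$. The rate $r^x_y$ depends neither on the spins in $B_y$ nor on the spin at $\ell x$. Hence
\[
\pi(r^x_y\var_{B_y}u)\le(pq)^{-1}\pi(r_y^xf_y^2)=(pq)^{-1}\pi(r^x_y\var_{B_y}f).
\]
Summing over $x$ and writing $\rho_y=\sum_xr_y^x$ we find
\begin{equation}\label{eq:sumx}
\sum_x\pi\bigl((\Delta_xf)^2;\cT\bigr)\le2\,\pi\Bigl(\sum_{x\text{ conducting}}a(x)^2;\,\cT\Bigr)+C\sum_y\pi(\rho_y\var_{B_y}f).
\end{equation}

Off $\cT$ all the $\rho_y$ vanish. On $\cT$ the rates $r_y^x$ with $|y-x|>R$ add up to at most $V^*<1$, while $\sum_yr_y^x\le6/\delta$ for each $x$. Therefore $\sum_{y\in Q}\rho_y\le C|Q|$ for every cube $Q$ of side at least $R$. In particular $\rho_y\le CR^k=C\sqrt n$. By Lemma \ref{lem:moves}(ii) the right hand side of \eqref{eq:sumx} is at most
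\[
C\sqrt n\,\cD(f)+C\,\pi\Bigl(\sum_zm_z\,a(z)^2;\,\cT\Bigr),\qquad m_z=\1(z\text{ is conducting})+\sum_i\rho_{z+e_i}.
\]
The weights $m_z$ satisfy the assumptions of Lemma \ref{lem:poinc} with $M=C$. That lemma and Lemma \ref{lem:moves}(i) complete the proof.\qed

\begin{proof}[Proof of Lemma \ref{lem:poinc}]
Let $\cC$ be the union of the infinite open clusters. It contains the conducting sites, and multiplying $b$ by $\1_\cC$ does not increase $\cE_\omega(b)$. So we may assume that $b$ vanishes outside $\cC$.

We first prove a Poincar\'e inequality on $\cC$, by the isoperimetric argument which is standard for supercritical percolation (see e.g.\ \cite{BM}). We claim that every $S\subset\cC\cap[1,n]^k$ has at least $|S|/2n$ open edges in $\partial_{\Z^k}S$. By treating its components separately we may assume that $S$ is connected in $\Z^k$. If $|\partial_{\Z^k}\bar S|<\sqrt n$, then $|S|<n$ by \eqref{eq:iso}, and $S$ has an open boundary edge because $S\subset\cC$. Otherwise the cut $\partial_{\Z^k}\bar S$ is not weak, because $\omega\in\cT$. It has at least $|S|/n$ edges, by the bound on the projections. This proves the claim. Applying it to the level sets of $b^2$ we get
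\[
\sum_zb(z)^2\le2n\sum_{yz\text{ open}}|b(y)^2-b(z)^2|\le2n\,\cE_\omega(b)^{1/2}\Bigl(4k\sum_zb(z)^2\Bigr)^{1/2},
\]
that is,
\begin{equation}\label{eq:cheeger}
\sum_zb(z)^2\le16k\,n^2\,\cE_\omega(b).
\end{equation}
If $k\ge3$ we are done, since $m_z\le CMR^k=CM\sqrt n$.

Let now $k=2$, so that $R=n^{1/4}$. Let $\chi(t)$ be equal to $1$ for $t\le R$, to $2-\log t/\log R$ for $R\le t\le R^2$, and to $0$ for $t\ge R^2$. For a conducting site $z$ we apply Lemma \ref{lem:res} to the function $y\mapsto b(y)\chi(|y-z|)$. Across an edge with endpoint $y$ the cutoff changes by at most $C/((R\vee|y-z|)\log R)$. Hence
\[
b(z)^2\le C\log R\sum_{\substack{yy'\text{ open}\\|y-z|\le2R^2}}\bigl(b(y)-b(y')\bigr)^2+\frac C{\log R}\sum_{y:\,|y-z|\le2R^2}\frac{b(y)^2}{(R\vee|y-z|)^2}.
\]
The assumption on the weights, used at dyadic scales between $R$ and $2R^2$, gives for every $y$
\[
\sum_{z:\,|z-y|\le2R^2}m_z\le CMR^4,\qquad\sum_{z:\,|z-y|\le2R^2}\frac{m_z}{(R\vee|y-z|)^2}\le CM\log R.
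\]
Therefore
\[
\sum_zm_z\,b(z)^2\le CMn\log n\;\cE_\omega(b)+CM\sum_yb(y)^2,
\]
and we conclude by \eqref{eq:cheeger}.
\end{proof}

\section{Mixing time of the Kob--Andersen model}\label{sec:mix}

We return to general $2\le k\le d$ and to the chain in $\Lambda=[1,L]^d$. Recall that $g(L)=\log L$ if $k=2$ and $g(L)=1$ if $k\ge3$.

\begin{theorem}\label{th:mix}
For every $2\le k\le d$ and $q\in(0,1)$ there is $C>0$ such that, for all large $L$,
\[
C^{-1}L^kg(L)\le\alpha^{-1}\le\tunif\le CL^kg(L).
\]
Moreover $C^{-1}L^2\le\tmix\le CL^kg(L)$.
\end{theorem}

\begin{remark}
The bound $\trel=O(L^2)$ of \cite{MST}, inserted in the general estimates which involve $\trel\log(1/\min_\eta\pi(\eta))$, yields only $O(L^{d+2})$ for these three quantities. Theorem \ref{th:mix} also shows that $\tunif/\trel\to\infty$. By \eqref{eq:L2} the uniform distance decreases by a factor at least $e^{-s/\trel}$ in every time interval of length $s$. Hence the chain has a cutoff in the uniform distance, with window $O(L^2)$ (cf.\ \cite{CSC}).

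In total variation one may expect the order $L^2\log L$ for every $k$. For $k=2$ we prove the upper bound of this order but not the matching lower bound. For $k\ge3$ the theorem shows that such an upper bound cannot be deduced from a logarithmic Sobolev inequality by the usual route.
\end{remark}

The proof rests on two preliminary results. The first one says that sets of small probability are left quickly.

\begin{lemma}\label{lem:FK}
Let $L$ be large and $s\ge\log2$. If $f:\{0,1\}^\Lambda\to[0,\infty)$ satisfies $\pi(f>0)\le e^{-s}$, then
\[
\pi(f^2)\le\Phi(s)\,\cD_\Lambda(f),\qquad\text{where }\ \Phi(s)=C\Bigl(\frac{H(L)}s+\frac{g(L)}{s^{1-k/d}}\Bigr).
\]
\end{lemma}

\begin{proof}
We first show that resampling a sparse random set of spins changes $f$ substantially. Put $t=1/2s\le1$ and $\theta=1-e^{-t}\le1/s$. Let $A\subset\Lambda$ contain each vertex independently with probability $\theta$, and write $\mathbf E$ for the average over $A$. Then $\mathbf E\,\pi_A=P_t$, where $P_t$ is the semigroup of independent spin resampling at rate one. This semigroup is hypercontractive uniformly in the volume \cite{DSC}: there is $c=c(q)>0$ such that $\|P_{t/2}f\|_2\le\|f\|_{1+e^{-ct}}$. By H\"older's inequality,
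\[
\pi(fP_tf)=\|P_{t/2}f\|_2^2\le\pi(f>0)^{\tanh(ct/2)}\pi(f^2)\le(1-c_0)\,\pi(f^2),
\]
with $c_0=c_0(q)>0$. Together with the Efron--Stein inequality this gives
\begin{equation}\label{eq:noise}
c_0\,\pi(f^2)\le\mathbf E\,\pi(\var_Af)\le\sum_\cR\mathbf E\,\pi(\var_{A\cap\cR}f),
\end{equation}
where $\cR$ runs over the $\ell^d$ cosets of $\ell\Z^d$.

Fix $\cR$. A \emph{slice} is a translate $\Pi$ of a $k$-dimensional coordinate sublattice which meets $\cR\cap\Lambda$. We partition each slice into blocks of side $\ell$ centred at $\cR\cap\Pi$. At most $L$ blocks per direction meet $\Lambda$. So Theorem \ref{th:two} applies in $\Pi$, with $n=L$ and with the spins outside $\Pi$ held fixed. It provides an event $\cT_\Pi$ which does not depend on the spins in $\cR$. A jump which is legal when only the vacancies in $\Pi$ are counted is legal in $\Z^d$, and every edge lies in a bounded number of slices. Let $N$ be the number of slices for which $\cT_\Pi$ fails. Summing \eqref{eq:typ} and \eqref{eq:atyp} over the slices and using \eqref{eq:compare} we get
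\begin{align}
\sum_\Pi\sum_{x\in\cR\cap\Pi}\pi(\var_xf;\,\cT_\Pi)&\le CH(L)\,\cD_\Lambda(f),\label{eq:s1}\\
\pi(f^2N)&\le Cg(L)\,\cD_\Lambda(f)+CL^de^{-L^{1/3k}}\pi(f^2).\label{eq:s2}
\end{align}

Let $\cX$ be the set of the vertices $x\in\cR\cap\Lambda$ such that $\cT_\Pi$ fails for every slice $\Pi\ni x$. This set does not depend on the spins in $\cR$. If $\cX\neq\emptyset$, then
\[
N\ge|\cX|^{1-k/d}.
\]
This is obvious for $d=k$. For $d>k$ the projection of $\cX$ on any $d-k$ coordinates has at most $N$ points, and the bound is Shearer's form of the Loomis--Whitney inequality \cite{CGFS}. Put $c_1=c_0/4\ell^d$. Distinguishing whether or not $|\cX|\le c_1s$, we find that the probability over $A$ of the event $A\cap\cX\ne\emptyset$ is at most
\[
1\wedge\theta|\cX|\le c_1+(c_1s)^{k/d-1}N.
\]
On this event we bound $\var_{A\cap\cR}f$ by $\pi_{A\cap\cR}(f^2)$. On its complement we use the Efron--Stein inequality. The result is
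\[
\mathbf E\,\pi(\var_{A\cap\cR}f)\le\theta\sum_{x\in\cR\cap\Lambda}\pi(\var_xf;\,x\notin\cX)+c_1\pi(f^2)+(c_1s)^{k/d-1}\pi(f^2N).
\]
The sum over $x$ is at most the left hand side of \eqref{eq:s1}. By \eqref{eq:s1} and \eqref{eq:s2}, for $L$ large and uniformly in $s\ge\log2$,
\[
\mathbf E\,\pi(\var_{A\cap\cR}f)\le C\Bigl(\frac{H(L)}s+\frac{g(L)}{s^{1-k/d}}\Bigr)\cD_\Lambda(f)+2c_1\pi(f^2).
\]
When we insert this in \eqref{eq:noise}, the last terms add up to $\frac12c_0\pi(f^2)$, and the lemma follows.
\end{proof}

The second result shows that Lemma \ref{lem:FK} is sharp for $s$ of order $L^d$. A fully occupied cube can lose particles only along its faces of codimension $k$. When $k=2$ these faces have small capacity, and they can be screened by a dense halo at little cost.

\begin{lemma}\label{lem:test}
For large $L$ there is $f:\{0,1\}^\Lambda\to[0,\infty)$ such that
\[
\pi(f^2)=1,\qquad\ent(f^2)\ge cL^d,\qquad\cD_\Lambda(f)\le CL^{d-k}/g(L).
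\]
\end{lemma}

\begin{proof}
Let $Q=\{x\in\Z^d:|x_i-L/2|\le L/6\text{ for all }i\}$, and let $\Sigma$ be the set of the vertices of $Q$ with at least $k$ neighbours outside $Q$. For $1\le r\le L$, at most $CL^{d-k}r^k$ vertices lie within distance $r$ of $\Sigma$. Put $h=0$ on $Q$, and outside $Q$ let
\[
h(x)=1\wedge\frac{\log\dist(x,\Sigma)}{\log(L/4)}\quad\text{if }k=2,\qquad h(x)=\1\bigl(\dist(x,\Sigma)\ge2\bigr)\quad\text{if }k\ge3.
\]
In both cases $h=0$ on the neighbours of $\Sigma$ and $h=1$ on $\partial\Lambda$. Moreover
\begin{equation}\label{eq:cap}
\sum_{xy\subset\Lambda\setminus Q}\bigl(h(x)-h(y)\bigr)^2\le CL^{d-k}/g(L).
\end{equation}
For $k\ge3$ this is clear. For $k=2$ each of the $O(\log L)$ dyadic ranges of distances from $\Sigma$ contributes at most $CL^{d-2}/(\log L)^2$.

Let $\vartheta=\arcsin\sqrt q$, and let $\nu$ be the product measure on $\{0,1\}^\Lambda$ under which $x$ is empty with probability $\sin^2(\vartheta h(x))$. We take $f=(d\nu/d\pi)^{1/2}$. Under $\nu$ the cube $Q$ is full, so $\ent(f^2)\ge|Q|\log(1/p)$. The function $f$ does not depend on the spins in $\partial\Lambda$. For every edge $xy\subset\Lambda$ a direct computation gives
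\[
\pi\bigl((\nabla_{xy}f)^2\bigr)=2\sin^2\bigl(\vartheta h(x)-\vartheta h(y)\bigr).
\]
This vanishes if $xy\subset Q$ or if $xy$ meets $\Sigma$. The edges outside $Q$ are controlled by \eqref{eq:cap}. It remains to consider $x\in Q\setminus\Sigma$ and $y\notin Q$. If $\nabla_{xy}f(\eta)\ne0$, then $Q\setminus\{x\}$ is full in $\eta$. So $x$ has at most $k-2$ empty neighbours other than $y$, and $c^\Lambda_{xy}(\eta)=0$. These edges do not contribute to $\cD_\Lambda(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mix}]
Lemma \ref{lem:test} gives $\alpha^{-1}\ge cL^kg(L)$. The function $\sum_x\dist(x,\partial\Lambda)\eta(x)$ has variance at least $cL^{d+2}$ and Dirichlet form at most $CL^d$, so that $\trel\ge cL^2$. In view of \eqref{eq:general} it remains to bound $\tunif$ from above. We use the spectral profile argument of \cite{GMT}.

First, Lemma \ref{lem:FK} applied to the positive and negative parts of $f-m$, where $m$ is a median of $f$, shows that
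\[
\trel\le\Phi(\log2)\le CH(L).
\]
Next fix $\eta$, and write $h_t=h_t^\eta$ and $v(t)=\var(h_t)$. Then $v(0)\le(p\wedge q)^{-L^d}$ and $v'=-2\cD_\Lambda(h_t)$. As long as $v\ge8$, put $s=\log(v/4)$ and $f=(h_t-v/4)_+$. By Markov's inequality $\pi(f>0)\le e^{-s}$. Since $f^2\ge h_t^2-vh_t/2$, we have $\pi(f^2)\ge v/2$. Lemma \ref{lem:FK} gives
\[
-v'=2\cD_\Lambda(h_t)\ge2\cD_\Lambda(f)\ge v/\Phi(s),
\]
that is, $s'\le-1/\Phi(s)$. Hence $v$ falls to $8$ within a time
\[
\int_{\log2}^{CL^d}\Phi(s)\,ds\le C\bigl(H(L)\log L+L^kg(L)\bigr)\le CL^kg(L),
\]
where the last step follows from \eqref{eq:g}. After a further time $C\trel$ we have $v\le e^{-2}$, uniformly in $\eta$. By \eqref{eq:L2} we conclude that $\tunif\le CL^kg(L)$.
\end{proof}

\end{document}
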